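\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rat}{{\sf Rat}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lamvec}{\boldsymbol{\lambda}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Ricci magnetic geodesic completeness\\ of the one-lump moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ricci magnetic geodesic (RMG) flow describes a charged particle on a K\"ahler manifold whose Ricci form serves as the magnetic field. A short proof is given of Alqahtani and Speight's result that this flow is complete on $\rat_1$, the space of degree one rational maps with its (incomplete) $L^2$ metric. The proof uses only conservation of energy and one Euler--Lagrange equation. The original argument rested on the assertion that all joint level sets of energy and angular momentum are compact. It is shown that this assertion is false, and the compact level sets are determined exactly. The other conclusion drawn from it, that each RMG curve stays in a compact set, is recovered by a separate argument.
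\end{abstract}

\section{Introduction}

Consider a K\"ahler manifold $(M,g,J)$ and its Ricci form $\rho=\mathrm{Ric}(J\cdot,\cdot)$. The {\em Ricci magnetic geodesics}, or RMG curves, of $M$ are the solutions $\alpha(t)$ of
\begin{equation}\label{rmg}
g(\nabla_{\dot\alpha}\dot\alpha,\,\cdot\,)=\rho(\dot\alpha,\,\cdot\,).
\end{equation}
One may multiply the right hand side by a nonzero charge, but this only rescales time. We call $M$ {\em RMG complete} if every solution extends to all $t\in\R$.

Equation (\ref{rmg}) comes from work of Collie and Tong \cite{colton} on Chern--Simons vortices. Its solutions have constant speed, so a geodesically complete manifold is RMG complete, and Krusch and Speight \cite{kruspe} conjectured the converse. The principal result of Alqahtani and Speight \cite{alqspe} is that the moduli space $\rat_1$ of one $\C P^1$ lump on $S^2$ is a counterexample: its $L^2$ metric is geodesically incomplete, but RMG complete. They compute six conserved angular momenta $P,Q\in\R^3$ and deduce completeness from their Theorem 10, which says that every level set of $(E,P,Q)$ is compact, $E$ being the energy. This in turn depends on a lemma obtained from third order asymptotic expansions by computer algebra. (We follow the arXiv version of \cite{alqspe} throughout.) We know of no other argument for completeness in the literature.

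Here we prove completeness, for all initial data, without using $P$ and $Q$. We follow instead a single quantity which is not conserved, the momentum $k$ conjugate to the internal phase of the lump. For a narrow lump, of width $e^{-s}$, conservation of energy forces $1/(k+2)$ to be approximately $2s$. But the phase is almost a cyclic coordinate, so $\dot k=O(e^{-s})$. Hence $1/(k+2)$ has bounded time derivative, and $s$ cannot diverge in finite time.

The compactness theorem of \cite{alqspe} cannot be reproved, because it is false as stated. We will show that the level set with values $(E,P,Q)$ is noncompact precisely when
\begin{equation}\label{criterion}
|P|\geq2,\qquad |Q|\geq 2,\qquad E>E_*:=\frac2\pi\left(|P|^2+|Q|^2-8\right).
\end{equation}
So the short proof also repairs the original one. A second consequence was drawn from compactness in \cite[Remark 13]{alqspe}, namely that each individual RMG curve stays in a compact set. This too is true. We prove it in an appendix, using Moser's twist theorem. Nothing else in the paper depends on that appendix.

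The strategy of tying a canonical momentum to the magnetic potential by the energy, and then bounding its derivative, was used by Martins \cite{mar} for planar domains, and refined by Nguyen Duc, Raymond and V\~u Ng\d{o}c \cite{ngu}. In their completeness theorems the potential diverges at the boundary. Ours has a finite limit, and what matters is how slowly the limit is approached. The metric and Ricci form of $\rat_1$ are due to Speight \cite{spe}; see also Baptista \cite{bap}. We rederive them in coordinates which display the phase. The use of invariant tori to trap a charged particle goes back to Arnold \cite{arn}, and the appendix is close in method to work of Castilho \cite{cas}.

Section \ref{sec:rmg} collects the general facts we need. In section \ref{sec:lump} we compute the Lagrangian on $\rat_1$, prove completeness, and then classify the level sets. Section \ref{sec:conc} raises some questions.

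\section{RMG flow}\label{sec:rmg}

Suppose that $M$ has a global holomorphic frame, and let $\Delta$ be the determinant of the hermitian matrix of $g$ in this frame. The standard formula $\rho=-i\partial\bar\partial\log\Delta$ may be written
\begin{equation}\label{pot}
\rho=d\cA,\qquad \cA=\tfrac12(d\log\Delta)\circ J,
\end{equation}
so (\ref{rmg}) is the Euler--Lagrange equation of
\begin{equation}\label{lag}
L=\tfrac12\|\dot\alpha\|^2-\cA(\dot\alpha).
\end{equation}
The energy $E=\frac12\|\dot\alpha\|^2$ is conserved. Tangent vectors of fixed energy based in a compact subset of $M$ form a compact subset of $TM$. Hence a solution can cease to exist only by leaving every compact subset of $M$ in finite time.

If $Y$ is a Killing field preserving $\cA$, its Noether charge $g(Y,\dot\alpha)-\cA(Y)$ is also conserved. We will not need this until section \ref{sec:level}.

\section{RMG motion of a single lump}\label{sec:lump}

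\subsection{The metric on $\rat_1$}

The space $\rat_1=PSL(2,\C)$ consists of the M\"obius maps $W(z)$. Its $L^2$ metric, normalized as in \cite{alqspe}, is
\[
\|\dot W\|^2=\int_\C\frac{|\dot W(z)|^2}{(1+|W(z)|^2)^2}\,\frac{d^2z}{(1+|z|^2)^2},
\]
where $d^2z$ is Lebesgue measure. This metric is K\"ahler \cite{spe}, and $G=SO(3)\times SO(3)$ acts by the holomorphic isometries $W\mapsto U\circ W\circ V^{-1}$. By the singular value decomposition, every $W$ has the form
\begin{equation}\label{svd}
W=U\circ D_c\circ V^{-1},\qquad D_c(z)=cz,\qquad c=e^{s+i\psi},\quad s\geq0.
\end{equation}
In terms of unimodular matrices $2\cosh s=\operatorname{tr}W^\dagger W$, so $s$ is a continuous $G$-invariant function with compact sublevel sets.

Along a curve of the form (\ref{svd}), $U^{-1}\dot U$ and $V^{-1}\dot V$ are infinitesimal rotations of the sphere. We write them, respectively, as
\begin{equation}\label{rot}
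(\xi+i\xi_3z+\bar\xi z^2)\partial_z,\qquad(\eta+i\eta_3z+\bar\eta z^2)\partial_z,
\end{equation}
with $\xi,\eta\in\C$ and $\xi_3,\eta_3\in\R$, and put $\nu=\dot\psi+\xi_3-\eta_3$.

\begin{prop}\label{geom}
The Ricci form of $\rat_1$ has a smooth $G$-invariant primitive $\cA$, and for $s>0$,
\begin{align}
\|\dot W\|^2&=B\,(\dot s^2+\nu^2)+A\left[(|\xi|^2+|\eta|^2)\cosh s-2\Re(e^{i\psi}\bar\xi\eta)\right],\label{metric}\\
\cA(\dot W)&=m\,\nu,\label{oneform}
\end{align}
where $A$, $B$ and $m$ are the following functions of $s$:
\[
A=\pi\,\frac{\sinh s\cosh s-s}{\sinh^3s},\qquad
B=\frac\pi2\,\frac{s\cosh s-\sinh s}{\sinh^3s},\qquad
m=-\frac12\frac{d}{ds}\log(A^2B).
\]
\end{prop}

\begin{proof}
The isometry $(U,V)^{-1}$ takes $W$ to $D_c$ and, by the chain rule, takes $\dot W$ to
\begin{equation}\label{vel}
(\xi-c\eta)+c(\dot s+i\nu)z+c(c\bar\xi-\bar\eta)z^2.
\end{equation}
At $D_c$ the tangent vectors $1,z,z^2$ span orthogonal complex lines. With $a=e^{2s}$, their squared lengths are
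\[
I_j=\pi\int_0^\infty\frac{x^j\,dx}{(1+ax)^2(1+x)^2},\qquad j=0,1,2.
\]
The substitution $x\mapsto1/(ax)$ gives $I_2=I_0/a$, and partial fractions give
\[
I_0=\pi\frac{a^2-1-2a\log a}{(a-1)^3}=\frac{A}{2e^s},\qquad
I_1=\pi\frac{(a+1)\log a-2(a-1)}{(a-1)^3}=\frac Ba.
\]
This proves (\ref{metric}).

Now apply (\ref{pot}) to the left invariant holomorphic frame $W'(z)z^j$, $j=0,1,2$. Right translations change this frame by the adjoint representation, which has determinant $1$, so $\Delta$ and $\cA$ are $G$-invariant. Evaluating at $D_c$, we find $\Delta=a^3I_0I_1I_2=A^2B/4$. Since $J$ multiplies (\ref{vel}) by $i$, we have $ds(J\dot W)=-\nu$, and (\ref{oneform}) follows.
\end{proof}

Explicitly,
\[
m=\frac92\coth s-\frac{2\sinh^2s}{\sinh s\cosh s-s}-\frac{s}{2(s\coth s-1)}.
\]
So, as $s\to\infty$,
\begin{equation}\label{asym}
A\sinh s=\pi+O(se^{-2s}),\qquad B\sim2\pi se^{-2s},\qquad m=2-\frac1{2(s-1)}+O(se^{-2s}).
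\end{equation}
In particular, the ray $s\mapsto D_{e^s}$ has finite length $\int_0^\infty\sqrt B\,ds$, so the metric is incomplete.

\subsection{Completeness}

On the region $s>0$, define
\[
k=B\nu-m.
\]
Since $\nu=-ds(J\dot W)$, this does not depend on the choices made in (\ref{svd}).

\begin{lemma}\label{two}
Along an RMG curve of energy $E$, wherever $s>0$,
\[
|k+m|\leq\sqrt{2EB},\qquad|\dot k|\leq\frac{E}{\cosh s-1}.
\]
\end{lemma}

\begin{proof}
By (\ref{metric}),
\begin{equation}\label{lower}
2E\geq B\nu^2+2A(\cosh s-1)|\xi||\eta|,
\end{equation}
which gives the first inequality. For the second, let $U$ and $V$ range over local sections of the bundle $SO(3)\to S^2$, $U\mapsto U(0)$. Then $\xi$ and $\eta$ represent the velocities of $U(0)$ and $V(0)$, and (\ref{vel}) shows that $(s,\psi,U(0),V(0))$ are local coordinates on $\rat_1$. In these coordinates $\xi,\eta,\xi_3,\eta_3$ involve neither $\psi$ nor $\dot\psi$. Hence $k=\partial L/\partial\dot\psi$, and the Euler--Lagrange equation for $\psi$ is
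\[
\dot k=\frac{\partial L}{\partial\psi}=A\Im(e^{i\psi}\bar\xi\eta).
\]
Now use (\ref{lower}) again.
\end{proof}

\begin{thm}\label{complete}
The RMG flow of the $L^2$ metric on $\rat_1$ is complete.
\end{thm}

\begin{proof}
Consider an RMG curve of energy $E$. By Lemma \ref{two} and (\ref{asym}),
\begin{equation}\label{key}
k+2=\frac1{2(s-1)}+O(\sqrt s\,e^{-s})
\end{equation}
for large $s$, with a constant depending only on $E$. We can therefore choose $s_0>s(0)$ so that, whenever $s\geq s_0$,
\[
s\leq\frac1{k+2}\leq3s
\qquad\text{and}\qquad
\left|\frac d{dt}\,\frac1{k+2}\right|\leq\frac{9s^2E}{\cosh s-1}\leq1.
\]
If $s(t)>s_0$, let $t_0$ be the time between $0$ and $t$, nearest to $t$, at which $s=s_0$. Then
\[
s(t)\leq\frac1{k(t)+2}\leq\frac1{k(t_0)+2}+|t-t_0|\leq3s_0+|t|.
\]
So the curve remains in a compact set during any bounded interval of time, and hence extends to all of $\R$.
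\end{proof}

\subsection{The level sets of energy and angular momentum}\label{sec:level}

Let $P$ and $Q$ be the Noether charges of the first and second factors of $G$. We identify $\mathfrak{so}(3)$ with $\R^3=\C\times\R$ by sending the first rotation in (\ref{rot}) to $(2\xi,\xi_3)$, so that unit vectors generate rotations of unit angular speed. Up to signs, which play no role, $P$ and $Q$ are then the angular momenta of \cite{alqspe}. The map
\[
q=(E,P,Q):T\rat_1\to\R\times\R^3\times\R^3
\]
is equivariant: $G$ fixes $E$ and rotates $P$ and $Q$ independently.

\begin{thm}\label{levels}
The level set $q^{-1}(E,P,Q)$ is noncompact if and only if (\ref{criterion}) holds.
\end{thm}

\begin{proof}
A level set is closed and has fixed energy, so it is compact if and only if $s$ is bounded on it. By equivariance, a given $s>0$ occurs on it if and only if some tangent vector at $D_{e^s}$ has the prescribed values of $E$, $|P|$ and $|Q|$. At this point, with $U=V=\mathrm{Id}$ and $\psi=0$, Proposition \ref{geom} gives
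\begin{equation}\label{PQ}
\begin{aligned}
P&=(P_\perp,k),&\qquad P_\perp&=\tfrac12A(\xi\cosh s-\eta),\\
Q&=(Q_\perp,-k),&\qquad Q_\perp&=\tfrac12A(\eta\cosh s-\xi).
\end{aligned}
\end{equation}
Thus $p=B\dot s$, $k$, $P_\perp$ and $Q_\perp$ can be chosen freely, and they determine the tangent vector. Solving for $\xi,\eta$ and substituting in (\ref{metric}), we obtain
\begin{equation}\label{energy}
E=\frac{p^2+(k+m)^2}{2B}+h,\qquad
h=\frac{2(|P|^2+|Q|^2-2k^2)\cosh s+4\Re(\bar P_\perp Q_\perp)}{A\sinh^2s}\geq0.
\end{equation}
For fixed $|P|$ and $|Q|$, it follows from (\ref{asym}) that
\begin{equation}\label{h}
h=E_*+\frac4\pi(4-k^2)+O(e^{-s}).
\end{equation}

Suppose that $s\to\infty$ along a sequence in the level set. By (\ref{key}), $k\to-2$, so $|P|,|Q|\geq2$. Moreover $4-k^2\sim2/s$, so eventually $E\geq h>E_*$.

Conversely, assume (\ref{criterion}). For all large $s$ we have $0<m<2$. Take $k=-m$, and choose $P_\perp,Q_\perp$ to give $P,Q$ the required lengths. Then $h\to E_*<E$ as $s\to\infty$, so for all large $s$ there is a real $p$ satisfying (\ref{energy}). Hence $s$ is unbounded on the level set.
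\end{proof}

\begin{remark}
For example, every level set with $|P|=|Q|=2$ and $E>0$ is noncompact, contrary to \cite[Theorem 10]{alqspe}. One can confirm this from the formulae of that paper, whose notation we adopt for this remark. Its functions $A$ and $B$ are ours, with $\lambda=\sinh(s/2)$ and $m=\frac12\lambda\Lambda\bar A$. Setting $\boldsymbol\Omega=0$ and $w=\frac12A\,\dot{\lamvec}\times\lamvec$ in its expressions for the charges gives
\[
|P|^2=|Q|^2=m^2+|w|^2,\qquad 2E=B\dot s^2+\frac{4|w|^2}{\lambda^2A}.
\]
Since $\lambda^2A\to\pi/2$, we may take $|w|^2=4-m^2$ and solve for $\dot s$ whenever $\lambda$ is large.

The argument in \cite{alqspe} fails at two points. The reduction to $|Q|=2$ overlooks the case $|Q|>2$. Also, the function $Z$ which Lemma 11 there claims to diverge, uniformly in $\theta$, simplifies to
\[
Z(\lambda,\theta)=\frac{(2\cos\theta+m)^2}{B}-\frac{4\cos^2\theta}{A_3},\qquad A_3=\tfrac14A\cosh s,
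\]
and this is negative at $\cos\theta=-m/2$.
\end{remark}

Thus the conservation laws alone do not keep a lump from becoming arbitrarily narrow. Even so, this does not happen along any single trajectory, as we show in the appendix.

\begin{prop}\label{confine}
Each RMG curve $\R\to\rat_1$ has relatively compact image.
\end{prop}

\section{Concluding remarks}\label{sec:conc}

We have seen that RMG completeness of $\rat_1$ comes from a mismatch of rates. As the lump shrinks, the length of its phase circle and the torque on its phase both decay exponentially in $s$, while the magnetic potential $m$ approaches its limit only like $1/s$. Collapse would require $k$ to change faster than the torque allows.

Alqahtani and Speight conjecture that $\rat_n$ is RMG complete for every $n$. For $n\geq2$ the six angular momenta give little control, so it is encouraging that Theorem \ref{complete} does without them. Does Lemma \ref{two} have an analogue for the phase of one lump shrinking in the presence of others? What replaces it when several lumps shrink at the same point? Returning to $\rat_1$, can Proposition \ref{confine} be proved without invariant tori?

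\subsection*{Appendix: proof of Proposition \ref{confine}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use Moser's invariant curve theorem \cite{mos} in its small twist form.

\begin{quote}\em
Let $\tau$ be a smooth function with $\tau'>0$ on a closed interval $I$ of length $1$. There exist $\ell\in\mathbb N$ and $\kappa>0$ such that the following holds for all $\gamma\in(0,1]$. Let
\[
F(\chi,y)=\bigl(\chi+\gamma[\tau(y)+f_1(\chi,y)],\ y+\gamma f_2(\chi,y)\bigr)
\]
be defined on $S^1\times I$, with $\|f_1\|_{C^\ell}+\|f_2\|_{C^\ell}<\kappa$. If every noncontractible simple closed curve meets its image under $F$, then $F$ has an invariant curve which is the graph of a $C^1$ function $S^1\to I$.
\end{quote}

By Theorem \ref{levels}, we may assume that the RMG curve has $|P|,|Q|\geq2$ and $\delta:=E-E_*>0$. If $s(t)$ were unbounded it would take every large value. So it suffices to show that, if $s(t_0)=S$ with $S$ sufficiently large, then $s(t)\leq S+4$ for all $t$.

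\medskip\noindent{\em Reduction.}
Rotate $P$ and $Q$ to point along the third axis $e_3$. Let $N$ be the set of tangent vectors with these momenta, $s>0$ and $|k|<2$. By (\ref{PQ}) and equivariance, $k=P\cdot Ue_3=-Q\cdot Ve_3$, so neither $Ue_3$ nor $Ve_3$ is vertical on $N$. We may therefore take
\[
U=R_3(\varphi_1)R_1(\vartheta_1),\qquad V=R_3(\varphi_2)R_1(\vartheta_2),\qquad0<\vartheta_1,\vartheta_2<\pi,
\]
where $R_j$ denotes rotation about the $j$th axis. Then $\psi$ is a globally defined angle on $N$, and $k=|P|\cos\vartheta_1=-|Q|\cos\vartheta_2$. The momenta conjugate to $\varphi_1,\varphi_2$ are the constants $|P|,|Q|$. Those conjugate to $\vartheta_1,\vartheta_2$ are horizontal components of $P,Q$, and so vanish. Hence $(s,p,\psi,k,\varphi_1,\varphi_2)$ are coordinates on $N$, and the canonical symplectic form restricts to
\[
\omega=dp\wedge ds+dk\wedge d\psi.
\]
The flow is tangent to $N$, so $(s,p,\psi,k)$ obey Hamilton's equations for $\omega$. The Hamiltonian $H$ is the expression for the energy in (\ref{energy}), in which now
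\[
\Re(\bar P_\perp Q_\perp)=\sqrt{|P|^2-k^2}\,\sqrt{|Q|^2-k^2}\,\cos\psi.
\]

\medskip\noindent{\em Rescaling.}
The estimates (\ref{asym}) hold also for complex $s$ with bounded imaginary part, so they may be differentiated. In particular $m'\sim1/(2s^2)$. Put
\[
b=\sqrt{2\delta B(S)},\qquad\eps=\frac b{m'(S)},\qquad r(y)=\frac{m'(S+y)}{m'(S)},
\]
so that $\eps\to0$ and $r\to1$ as $S\to\infty$. Define new coordinates $(x,v,y,\chi)$ by
\[
k=-m(S+y),\qquad s=S+y+\eps x,\qquad p=bv,\qquad\psi=\chi-\frac{\eps v}{r(y)}.
\]
Then
\begin{equation}\label{omega}
\omega=m'(S)\left[\eps^2\,dv\wedge dx+r(y)\,d\chi\wedge dy\right],
\end{equation}
and the energy surface is the zero set of
\[
K:=\frac{B(s)}{b^2}(H-E)=\frac{v^2}2+\frac{x^2}2\left(\int_0^1r(y+\eps xu)\,du\right)^2-\frac{B(s)}{B(S)}\,\frac{E-h}{2\delta}.
\]
On any bounded set of complex $(x,v,y,\chi)$, the function $K$ is holomorphic for large $S$. Indeed $|P|^2-k^2=|P|^2-4+(2+o(1))/S$ has positive real part there, and likewise for $Q$. By (\ref{asym}), $h\to E_*$ and
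\begin{equation}\label{limit}
K\to\tfrac12\left(v^2+x^2-e^{-2y}\right)
\end{equation}
uniformly on such sets. By Cauchy's estimates all derivatives converge too. From now on, $o(1)$ denotes a function tending to zero with all its derivatives as $S\to\infty$.

At time $t_0$, (\ref{energy}) gives $p^2+(k+m(S))^2\leq b^2E/\delta$. Hence, for large $S$, the new coordinates at that time satisfy $|v|\leq\sqrt{E/\delta}$ and $|x|=|y|/\eps\leq2\sqrt{E/\delta}$. The curve therefore passes through a point with $y=O(\eps)$ of the set
\[
\Sigma=\left\{K=0,\ |y|\leq3,\ |v+ix|\leq e^4+3\sqrt{E/\delta}\right\}.
\]
By (\ref{limit}) and the implicit function theorem, $\Sigma$ is a graph $v+ix=(e^{-y}+o(1))e^{i\theta}$ over $(\theta,\chi,y)\in S^1\times S^1\times[-3,3]$. For large $S$ we have $|k|<2$ and $|s-S|\leq4$ on $\Sigma$.

\medskip\noindent{\em The return map.}
By (\ref{omega}), after a change of time the flow on $\Sigma$ is
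\[
x'=K_v,\qquad v'=-K_x,\qquad y'=\eps^2K_\chi/r,\qquad\chi'=-\eps^2K_y/r.
\]
So $\theta'=1+o(1)$, $y'=\eps^2o(1)$ and $\chi'=-\eps^2(e^{-2y}+o(1))$. Integrating over one turn in $\theta$, we find that the return map of the section $\theta=0$ is defined for $|y|\leq2$, and equals
\[
F(\chi,y)=\left(\chi+\eps^2\left[-2\pi e^{-2y}+o(1)\right],\ y+\eps^2o(1)\right).
\]
Let $C$ be a noncontractible simple closed curve in its domain, and suppose that $C$ is disjoint from $F(C)$. After a small perturbation, we may take $C$ to be smooth. The form $\omega$ is exact and vanishes on the tube of orbits joining $C$ to $F(C)$. By Stokes's theorem, its integral over the annulus in the section bounded by $C$ and $F(C)$ is zero. This is impossible, since $x=0$ on the section and (\ref{omega}) restricts to an area form there.

Moser's theorem now applies for large $S$, with $\gamma=\eps^2$ and $\tau(y)=-2\pi e^{-2y}$, on both $I=[-2,-1]$ and $I=[1,2]$. The orbits through the two invariant curves form two invariant tori. These bound a compact invariant region of $\Sigma$ containing all its points with $|y|\leq\frac12$. Our curve is in this region at time $t_0$, and hence at all times. Thus $s(t)\leq S+4$ for all $t$.\hfill$\Box$

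\end{document}
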